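# 125 GeV Higgs decay $h\to\mu\tau$ at the LHC limit in the $\mu\nu$SSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest branching ratio reported for the lepton flavor violating (LFV) Higgs decay $h\to\mu\tau$ in the $\mu$ from $\nu$ Supersymmetric Standard Model ($\mu\nu$SSM) is of order $10^{-4}$. We show that the same model can reach the LHC limit, $1.5\times10^{-3}$. A higgsino–sneutrino loop misaligns the lepton mass and Yukawa matrices, and mixing with a light right-handed sneutrino passes this misalignment to the Higgs boson. Neither effect decouples with the superpartner masses, so $\tau\to\mu\gamma$ and the neutrino masses remain small without cancellations. We give closed formulae, an explicit parameter point, and a bound on the vacuum decay rate that covers all scalar directions. The construction uses PeV superpartners and tuned light scalars. It predicts a reduced $h\tau\tau$ coupling.

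## I. INTRODUCTION

Since the discovery of the Higgs boson [1], its couplings have become a probe of flavor physics. The Standard Model (SM) allows no decay to a muon and a tau. At 95% confidence level, the CMS [2] and ATLAS [3] Collaborations find

$$
{\rm Br}(h\to\mu\tau)<1.5\times10^{-3}\ \ ({\rm CMS}),\qquad {\rm Br}(h\to\mu\tau)<1.8\times10^{-3}\ \ ({\rm ATLAS}),\tag{1}
$$

where both charge combinations are summed.

Such rates are hard to obtain in the Minimal Supersymmetric Standard Model (MSSM) [4,5]. Requiring a stable vacuum, Aloni, Nir and Stamou [4] found ${\rm Br}(h\to\mu\tau)/{\rm Br}(h\to\tau\tau)\lesssim10^{-4}$, or $4\times10^{-3}$ if the $h\tau\tau$ coupling has the wrong sign. R-parity violation gives branching ratios around $10^{-5}$ [6]. Values of $10^{-3}$ or more have been reported with an extra gauge group [7] and with non-holomorphic soft terms [8]. They have also been reported in the supersymmetric inverse seesaw, with neutrino Yukawa couplings near $\sqrt{6\pi}$ and parameters close to a dip of the $\tau\to\mu\gamma$ rate [9].

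The $\mu\nu$SSM [10] generates the $\mu$ term from the vacuum expectation values (VEVs) of right-handed sneutrinos. Zhang, Feng, Zhao, Yan and Sun [11] calculated $h\to\mu\tau$ in this model with slepton flavor mixing. They obtained branching ratios up to $\mathcal O(10^{-4})$, without examining vacuum stability. To our knowledge no larger value has been found in the model.

In this work, we show that the $\mu\nu$SSM saturates Eq. (1), with its three singlet superfields, standard soft terms and a long-lived vacuum. The ingredients are known separately:

- Non-holomorphic lepton couplings induce LFV Higgs interactions at large $\tan\beta$ [12].
- A right-handed sneutrino loop contributes to them in the inverse seesaw [13].
- Singlet mixing changes the down-type Higgs couplings at large $\tan\beta$ [14]. Loop-induced singlet couplings were studied in Ref. [15].

What is new is that the three singlets can supply these effects together and at sufficient strength, while lepton number is broken so weakly that the neutrinos stay light.

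Section II specifies the model and Section III derives the decay rate. Section IV evaluates it and examines the constraints, and Section V is a summary. The radiative corrections and the vacuum bound are given in the appendices.

## II. THE $\mu\nu$SSM

With $A\cdot B=\epsilon_{ab}A^aB^b$, the superpotential is [10,11]

$$
\begin{aligned}
W={}&Y_{u_{ij}}Q_i\!\cdot\!H_u\,u^c_j+Y_{d_{ij}}H_d\!\cdot\!Q_i\,d^c_j+Y_{e_{ij}}H_d\!\cdot\!L_i\,e^c_j\\
&+Y_{\nu_{ij}}L_i\!\cdot\!H_u\,\nu^c_j-\lambda_i\nu^c_i\,H_d\!\cdot\!H_u+\tfrac13\kappa_{ijk}\nu^c_i\nu^c_j\nu^c_k .
\end{aligned}\tag{2}
$$

Reference [11] treats the three singlets alike and takes $Y_\nu\sim10^{-7}$. We instead write $(\nu^c_1,\nu^c_2,\nu^c_3)=(S,N,X)$ and choose the second line of Eq. (2) to be

$$
Y\,L_2\!\cdot\!H_u\,N-(\lambda S+\lambda_3X)\,H_d\!\cdot\!H_u+\tfrac13\kappa S^3+2\kappa_{123}SNX ,\tag{3}
$$

with $Y$ of order one. This is an inverse-seesaw texture [16]. All parameters are real, apart from the tiny ones introduced later for the neutrino masses.

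The soft terms consist of gaugino masses, diagonal scalar masses, and

$$
\begin{aligned}
-\mathcal L_{soft}\supset{}&A\,\tilde L_3^a\frac{\partial W}{\partial L_2^a}-\big[(A_\lambda\lambda)_1S+TX\big]H_d\!\cdot\!H_u+\tfrac13\kappa A_\kappa S^3\\
&+2(A_\kappa\kappa)_{123}SNX+m_{13}^2S^*X+{\rm H.c.}
\end{aligned}\tag{4}
$$

The first term is the slepton flavor mixing. In the notation of Ref. [11], it gives $(A_\nu Y_\nu)_{32}=AY$ and $(A_eY_e)_{3j}=AY_{e_{2j}}$, while $T=(A_\lambda\lambda)_3$. The left-handed sleptons have masses $m_{L_i}$. The masses $m_E$, $m_Q$, $m_U$ and $m_D$ of the other sfermions are flavor universal.

Assign lepton number $+1$ to $L_i$ and $X$, and $-1$ to $e^c_i$ and $N$. Only $\lambda_3$, $T$ and $m_{13}^2$ break this symmetry.

We take $\lambda=\kappa=2\kappa_{123}=10^{-3}$ and $A_\kappa=-\kappa\upsilon_S$, where $\upsilon_S=\langle S\rangle$. Then $\upsilon_S$ is a global minimum of the potential of $S$ alone, and both scalar components of $S$ have mass $\sqrt3\,\kappa\upsilon_S$. This VEV generates

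$$
\mu=\lambda\upsilon_S,\qquad M_N=2\kappa_{123}\upsilon_S=\mu ,\tag{5}
$$

where $M_N$ is the Dirac mass of the $N$ and $X$ fermions. The fluctuations of $S$ have couplings of order $\lambda$ and decouple. We choose $(A_\kappa\kappa)_{123}$ to cancel the scalar bilinear $NX$, and denote the full mass of the scalar $\tilde N$ by $m_N$.

All new particles have masses of order $\mu$, except that the soft masses are tuned to leave $H_u$, $H_d$ and the scalar $X$ light. Their potential is

$$
\begin{aligned}
V={}&m_u^2|H_u|^2+m_d^2|H_d|^2+m_X^2|X|^2+\lambda_h|H_u|^4\\
&+\big[aX(|H_u|^2+|H_d|^2)-(B+TX)H_d\!\cdot\!H_u+tX+{\rm H.c.}\big]+\cdots,
\end{aligned}\tag{6}
$$

with

$$
a=\lambda_3\mu,\qquad B=(A_\lambda\lambda)_1\upsilon_S+\lambda\kappa\upsilon_S^2,\qquad t=m_{13}^2\upsilon_S .
$$

The dots are the remaining $D$-terms and a term $|X|^2|H_u|^2$. We fix $t$ by $\langle X\rangle=0$. At large $\tan\beta$ we have $\langle H_u^0\rangle\simeq\upsilon=174$ GeV and $B=m_A^2\cot\beta$, where $m_A$ is the mass of the second doublet.

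The coupling $T$ is independent of $B$, because $X$ is not the field that generates $\mu$. This freedom is what allows a large effect.

## III. 125 GeV HIGGS DECAY WITH LEPTON FLAVOR VIOLATION

Integrating out the heavy particles gives

$$
-\mathcal L_{eff}=e_i\big[Y_eH_d^0+\epsilon\,Y_eH_u^{0*}\big]_{ij}e^c_j+{\rm H.c.},\tag{7}
$$

up to terms suppressed by $1/\mu$. Holomorphic corrections are absorbed in $Y_e$.

The off-diagonal part of the matrix $\epsilon$ comes from the interactions

$$
\mathcal L\supset Y e_2\tilde H_u^+\tilde N+Y_{e_{3j}}\tilde H_d^-e^c_j\tilde\nu_3-\mu\tilde H_d^-\tilde H_u^+-AY\tilde\nu_3\tilde NH_u^0+{\rm H.c.}\tag{8}
$$

At Euclidean loop momentum $p$, the higgsino line gives $\mu/(p^2+\mu^2)$. The scalar line gives $-AYH_u^{0*}/[(p^2+m_N^2)(p^2+m_{L_3}^2)]$. Integration over $p$ yields

$$
\epsilon_{23}=\frac{Y^2A\mu}{16\pi^2}\,I(\mu^2,m_N^2,m_{L_3}^2),\qquad \epsilon_{32}=0,\tag{9}
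$$

where

$$
I(x,y,z)=\int_0^\infty\!\frac{q\,dq}{(q+x)(q+y)(q+z)},\qquad I(1,1,z)=\frac{1-z+z\ln z}{(1-z)^2}.\tag{10}
$$

The diagonal entries, and the analogous correction $\epsilon_b$ for the bottom quark, are the usual gaugino loops [17]:

$$
\begin{aligned}
\epsilon_f=\frac{\mu}{16\pi^2}\Big\{&\tfrac83g_3^2M_3I(M_3^2,m_L^2,m_R^2)-\tfrac32g^2M_2I(M_2^2,\mu^2,m_L^2)\\
&-g'^2M_1\big[2q_Lq_RI(M_1^2,m_L^2,m_R^2)+q_LI(M_1^2,\mu^2,m_L^2)+q_RI(M_1^2,\mu^2,m_R^2)\big]\Big\}.
\end{aligned}\tag{11}
$$

Here $m_{L,R}$ are the sfermion masses. The hypercharges $(q_L,q_R)$ are $(-\frac12,1)$ for leptons and $(\frac16,\frac13)$ for down quarks. The gluino term is absent for leptons. Equations (9) and (11) are unchanged when all heavy masses are scaled up together.

Define $k_i=\cot\beta+\epsilon_{ii}$ and $k_b=\cot\beta+\epsilon_b$. In the $\mu$–$\tau$ sector the mass matrix is

$$
m_l=\upsilon KY_e,\qquad K=\begin{pmatrix}k_2&\epsilon_{23}\\0&k_3\end{pmatrix}.\tag{12}
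$$

We choose $Y_e$ so that $m_l$ is diagonal, which resums the $\tan\beta$ enhanced terms:

$$
Y_{e_{22}}=\frac{m_\mu}{\upsilon k_2},\qquad Y_{e_{33}}=\frac{m_\tau}{\upsilon k_3},\qquad Y_{e_{23}}=-\frac{\epsilon_{23}}{k_2}Y_{e_{33}},\qquad Y_{e_{32}}=0 .\tag{13}
$$

Let $h_u$, $h_d$ and $x$ be the canonical CP-even components of $H_u^0$, $H_d^0$ and $X$. Write $h=R_uh_u+R_dh_d+R_xx$. From Eqs. (7) and (12), the coupling matrix of $h$ is

$$
Y_h=\frac{(R_d+R_u\epsilon)Y_e}{\sqrt2}=\big(R_u+\Delta\,K^{-1}\big)\frac{m_l}{\sqrt2\,\upsilon},\qquad \Delta\equiv R_d-R_u\cot\beta .\tag{14}
$$

Flavor violation therefore needs both $\epsilon_{23}$ and $\Delta$. In the MSSM, $\Delta$ is of order $\cot\beta\,m_h^2/m_A^2$ at tree level, which is very small.

Here the CP-even mass matrix following from Eq. (6) is, in the basis $(h_u,h_d,x)$,

$$
M_S^2\simeq\begin{pmatrix}4\lambda_h\upsilon^2+m_A^2\cot^2\beta&-m_A^2\cot\beta&2a\upsilon-T\upsilon\cot\beta\\-m_A^2\cot\beta&m_A^2&-T\upsilon\\2a\upsilon-T\upsilon\cot\beta&-T\upsilon&m_x^2+T^2\upsilon^2/m_A^2\end{pmatrix},\tag{15}
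$$

where the last entry defines $m_x$. For $m_h\ll m_A$, the second row of the eigenvalue equation gives $\Delta=T\upsilon R_x/m_A^2$. Eliminating $h_d$ leaves

$$
\begin{pmatrix}4\lambda_h\upsilon^2&2\bar a\upsilon\\2\bar a\upsilon&m_x^2\end{pmatrix},\qquad \bar a=a-T\cot\beta .\tag{16}
$$

Its eigenvalues are $m_h^2$ and a larger one, $m_s^2$. For $\bar a>0$ we have $R_u=\cos\theta$ and $R_x=-\sin\theta$, with

$$
\sin^2\theta=\frac{4\lambda_h\upsilon^2-m_h^2}{m_s^2-m_h^2},\qquad \bar a=\frac{(m_s^2-m_h^2)\sin2\theta}{4\upsilon},\qquad \Delta=-\frac{T\upsilon}{m_A^2}\sin\theta .\tag{17}
$$

The terms dropped in Eq. (15) change $\Delta$ by one or two percent at the point studied below.

Relative to their SM values, the Higgs couplings are

$$
C_V=C_t=\cos\theta,\qquad C_\tau=C_V+\frac{\Delta}{k_3},\qquad C_\mu=C_V+\frac{\Delta}{k_2},\qquad C_b=C_V+\frac{\Delta}{k_b}.\tag{18}
$$

The only LFV coupling connects $\mu_L$ and $\tau_R$. In units of $m_\tau/(\sqrt2\upsilon)$, it is

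$$
C_{\mu\tau}=\frac{\epsilon_{23}}{k_2k_3}\,\frac{T\upsilon}{m_A^2}\sin\theta=\frac{\epsilon_{23}}{k_2}\,(C_V-C_\tau).\tag{19}
$$

Summing both charge states gives $\Gamma(h\to\mu\tau)=C_{\mu\tau}^2\,\Gamma_{\rm SM}(h\to\tau\tau)$. With the SM branching ratios [18], we obtain

$$
{\rm Br}(h\to\mu\tau)=\frac{0.063\,C_{\mu\tau}^2}{r_\Gamma},\qquad r_\Gamma=0.581\,C_b^2+0.063\,(C_\tau^2+C_{\mu\tau}^2)+0.356\,C_V^2 .\tag{20}
$$

## IV. NUMERICAL ANALYSIS

The numbers below are direct evaluations of the formulae above, and no scan is involved. We take

$$
\begin{aligned}
&\mu=M_1=M_2=M_3=10^6\ {\rm GeV},\qquad Y=1.5,\qquad A=0.99\,\mu,\\
&m_N=0.3\,\mu,\qquad m_{L_3}=\mu,\qquad m_{L_1}=m_{L_2}=m_E=5\,\mu,\\
&m_Q=m_D=0.8\,\mu,\qquad m_U=3\,\mu,\\
&\tan\beta=80,\qquad m_A=4\ {\rm TeV},\qquad m_s=600\ {\rm GeV}.
\end{aligned}\tag{21}
$$

At the scale $\mu$, the gauge couplings are $(g'^2,g^2,g_3^2)\simeq(0.14,0.37,0.66)$. The required loop functions are $I(1,1,1)=\frac12$ and

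$$
\begin{gathered}
I(1,1,0.09)=0.837,\qquad I(1,1,25)=0.0980,\qquad I(1,25,25)=0.0361,\\
I(1,1,0.64)=0.574,\qquad I(1,0.64,0.64)=0.666 .
\end{gathered}
$$

Equations (9), (11) and (13) then give

$$
\begin{gathered}
\epsilon_{23}=0.01181,\qquad k_2=0.01214,\qquad k_3=0.01096,\qquad k_b=0.01758,\\
Y_{e_{22}}=0.050,\qquad Y_{e_{33}}=0.93,\qquad Y_{e_{23}}=-0.91 .
\end{gathered}\tag{22}
$$

The heavy spectrum generates $\lambda_h\simeq0.18$, as estimated in Appendix A. Without mixing, the Higgs mass would be about 148 GeV. Requiring $m_h=125.1$ GeV in Eq. (17) fixes

$$
\sin\theta=0.134,\qquad \bar a=131\ {\rm GeV},\qquad m_x=595\ {\rm GeV}.\tag{23}
$$

Thus $\lambda_3\simeq1.4\times10^{-4}$. The precise value of $\lambda_h$ is unimportant. For $\lambda_h$ between 0.16 and 0.20, choosing $m_s$ between 475 and 705 GeV gives the same $\theta$, and hence the same couplings.

The remaining parameter is $T$, and Table I shows the results for two values. Since $C_{\mu\tau}\propto T$, every branching ratio up to the CMS limit is reached as $T$ rises from zero to about 1.1 TeV.

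**TABLE I.** Predictions for the parameters of Eq. (21). The signal strength in the channel $f$ is $C_V^2C_f^2/r_\Gamma$. Measured signal strengths are the averages of Ref. [18].

| | $T=0.75$ TeV | $T=1.1$ TeV | Experiment |
|---|---|---|---|
| $\Delta$ | $-1.09\times10^{-3}$ | $-1.60\times10^{-3}$ | |
| $C_b,\ C_\tau,\ C_\mu$ | 0.929, 0.892, 0.901 | 0.900, 0.845, 0.859 | |
| $C_{\mu\tau}$ | 0.097 | 0.142 | |
| $r_\Gamma$ | 0.902 | 0.867 | |
| ${\rm Br}(h\to\mu\tau)$ | $6.5\times10^{-4}$ | $1.46\times10^{-3}$ | $<1.5\times10^{-3}$ |
| $WW^*$ | 1.07 | 1.11 | $1.00\pm0.08$ |
| $ZZ^*$ | 1.07 | 1.11 | $1.02\pm0.08$ |
| $\gamma\gamma$ | 1.07 | 1.11 | $1.10\pm0.06$ |
| $b\bar b$ | 0.94 | 0.92 | $0.99\pm0.12$ |
| $\tau\tau$ | 0.87 | 0.81 | $0.91\pm0.09$ |
| $\mu\mu$ | 0.88 | 0.84 | $1.21\pm0.35$ |

These are leading-order values. We expect running and two-loop thresholds to change $\epsilon_{23}$ by 10–20% (Appendix A). A change of $Y$ by half that amount compensates for this. We now examine the constraints at $T=1.1$ TeV.

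**Higgs data.** Each signal strength in Table I lies within $1.5\sigma$ of the quoted average. We have not made a correlated fit to the more recent combinations [20]. The state $s$ is produced at 1.8% of the SM rate for its mass. Its mixing angle is below the bound of roughly 0.15–0.2 from direct searches and the $W$ mass [21].

The CP-odd part of $X$, also near 600 GeV, couples to fermions only through an $H_d$ admixture $T\upsilon/m_A^2=0.012$. Its bottom coupling is 0.7 times that of a SM Higgs boson, so its production is at the femtobarn level or below. The 4 TeV doublet is beyond present searches.

**The decay $\tau\to\mu\gamma$.** For a dipole operator with coefficient $\frac12em_\tau A_\gamma$,

$$
{\rm Br}(\tau\to\mu\gamma)=0.174\,\frac{48\pi^3\alpha}{G_F^2}|A_\gamma|^2\simeq1.4\times10^{10}\ {\rm GeV}^4\,|A_\gamma|^2 .\tag{24}
$$

There are three contributions:

1. The heavy loops generate a mass entry of order $m_\tau$. They therefore give $A_\gamma\sim1/\mu^2$, and a branching ratio of order $10^{-14}$.
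2. The second doublet gives $|A_\gamma|=|Y_{e_{23}}Y_{e_{33}}|/(192\pi^2m_A^2)$, and a branching ratio of $1\times10^{-11}$.
3. For exchange of $h$, the one- and two-loop result of Ref. [22] is $4.4\times10^{-8}(Y_{h,23}/0.016)^2$ with SM-like diagonal couplings. Our $Y_{h,23}=1.0\times10^{-3}$ gives $2\times10^{-10}$. The heavier singlet states contribute less.

Adding the amplitudes in absolute value gives about $10^{-9}$ at most. The limit is $4.2\times10^{-8}$ [23].

**Other low-energy processes.** Tree-level exchange of the second doublet gives

$$
{\rm Br}(\tau\to3\mu)\simeq0.174\,\frac{|Y_{e_{23}}Y_{e_{22}}|^2}{32G_F^2m_A^4}=3\times10^{-10},\tag{25}
$$

compared with the limit $1.9\times10^{-8}$ [23]. The rate of $\tau\to\mu\eta$ is larger by about $8.4\,(k_2/k_b)^2$ [24]. This gives $1\times10^{-9}$, against a limit of $6.5\times10^{-8}$ [18]. Electron number is conserved by Eqs. (3) and (4), so $\mu\to e\gamma$ is absent.

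The squark masses are flavor blind and $A_t=0$. The flavor-changing quark coupling therefore comes from top loops, with $\epsilon_{FC}\sim k_by_t^2\ln(m_A^2/m_t^2)/16\pi^2\simeq5\times10^{-4}$. The formula of Ref. [25] then gives a correction of a few percent to the $B_s\to\mu\mu$ amplitude.

The contribution to the muon anomalous magnetic moment is at most of order $10^{-11}$. This agrees with the current value $\Delta a_\mu=(38\pm63)\times10^{-11}$ [26], which supersedes the discrepancy imposed in Ref. [11].

**Neutrino masses.** A Majorana mass requires two insertions of lepton number violation. It also requires a factor $Y\upsilon$ for each external neutrino, because the $L_i$ have an exact lepton number of their own at $Y=0$. The leading operators are

$$
\frac{Y^2(L\!\cdot\!H_u)^2}{\mu^3}\,\big(X^{*2},\ aX^*,\ a^2\big).
$$

The first two do not contribute at tree level, since $\langle X\rangle=0$. The third arises only from loops, since $\tilde H_d$ has no Majorana mass. Insertions of $T$ cost a further loop or powers of $\cot\beta$, and $T^2/16\pi^2<a^2$. Power counting thus gives

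$$
\delta m_\nu\lesssim\frac{Y^2\upsilon^2a^2}{16\pi^2\mu^3}\simeq0.01\ {\rm eV}.\tag{26}
$$

This is an order-of-magnitude estimate. It falls as $\mu^{-3}$, whereas Eq. (19) does not depend on the overall scale, so a larger coefficient would only require a somewhat larger $\mu$.

The observed masses come from couplings $y_i=Y_{\nu_{i3}}\sim10^{-9}$ and left-handed sneutrino VEVs $\upsilon_{\nu_{1,3}}\sim10^{-2}$ GeV. The latter are induced by small $(A_\nu Y_\nu)_{i1}$. Together they give

$$
(m_\nu)_{ij}=-\frac{Y\upsilon^2}{M_N}(\delta_{i2}y_j+y_i\delta_{j2})-\frac{g^2+g'^2}{2\mu}\,\upsilon_{\nu_i}\upsilon_{\nu_j}.\tag{27}
$$

This form reproduces any matrix with $m_{ee}m_{\tau\tau}=m_{e\tau}^2$, or equivalently $\sum_iU_{\mu i}^2/m_i=0$. For normal ordering with $m_1=3$ meV and $|U_{\mu i}|^2\simeq(0.10,0.35,0.55)$, the three terms have moduli $(33,38,11)\ {\rm eV}^{-1}$. They form a triangle, so suitable Majorana phases satisfy the condition. These tiny parameters do not affect $h\to\mu\tau$.

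**Vacuum lifetime.** The electroweak vacuum is metastable. Appendix B shows that every bounce has action

$$
S_E>490 .\tag{28}
$$

A lifetime longer than the age of the Universe requires $S_E>4\ln(\Lambda/H_0)$, where $\Lambda$ is the scale of the bounce and $H_0$ is the Hubble rate. The right-hand side is 440 for $\Lambda=10^6$ GeV and 477 for $\Lambda=10^{10}$ GeV. The vacuum is therefore long-lived against decay at any scale where the model is valid.

## V. SUMMARY

We have shown that ${\rm Br}(h\to\mu\tau)$ in the $\mu\nu$SSM can reach the experimental limit of $1.5\times10^{-3}$. This is an order of magnitude above the result of Ref. [11], and it is obtained with the additional requirement of a long-lived vacuum. A discovery in this channel would strongly disfavor the MSSM [4], but it would be compatible with the $\mu\nu$SSM.

The construction has costs. The superpartners lie near $10^6$ GeV, and the five parameters $m_u^2$, $m_d^2$, $m_X^2$, $B$ and $t$ are tuned far below that scale. The largest Yukawa couplings are near 1.5 and reach a Landau pole around $10^9$ GeV. No cancellation is needed in any LFV amplitude or in the neutrino masses.

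The mechanism is testable through Eq. (19). For $\epsilon_{23}\simeq k_2$, a signal near the present limit comes with an $h\tau\tau$ coupling about 15% below its SM value. It also comes with a scalar of several hundred GeV that decays to $WW$, $ZZ$ and $hh$.

## APPENDIX A: RADIATIVE CORRECTIONS

At the scale $\mu$, the tree-level Higgs quartic is $\lambda_D=(g^2+g'^2)/8=0.064$. The largest threshold correction comes from $Y$.

In a background $H_u$, the Dirac neutrino has mass squared $M_N^2+Y^2|H_u|^2$. For $A\simeq m_{L_3}\gg m_N$ and $m_{L_2}\gg M_N$, two complex scalars have masses squared close to $m_{L_2}^2+Y^2|H_u|^2$ and $m_{L_3}^2+Y^2|H_u|^2$. The other two scalar masses are nearly independent of $H_u$. The $|H_u|^4$ term of the Coleman–Weinberg potential is then

$$
\delta\lambda_h\simeq\frac{Y^4}{32\pi^2}\ln\frac{m_{L_2}^2m_{L_3}^2}{M_N^4}=0.052 .\tag{A1}
$$

The SM quartic coupling at $10^6$ GeV is $\lambda_{\rm SM}\simeq0.036$ [19], so the excess at that scale is $d\simeq0.08$. It evolves as

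$$
16\pi^2\frac{d\ln d}{d\ln Q}=24(2\lambda_{\rm SM}+d)+12y_t^2-9g^2-3g'^2\simeq9 ,\tag{A2}
$$

where the last value is an average over the interval. Running to the weak scale multiplies $d$ by about 0.6. Hence $\lambda_h\simeq0.129+0.05\simeq0.18$.

Let $y_e$, $y_d$ and $y_u$ be the largest singular values of the Yukawa matrices. At $m_A$, Eq. (22) and $m_b\simeq2.2$ GeV give $y_e=1.30$ and $y_d=0.72$. Between $m_A$ and $\mu$,

$$
\begin{aligned}
16\pi^2\frac{d\ln y_e}{d\ln Q}&\simeq\tfrac52y_e^2+3y_d^2-\tfrac94g^2-\tfrac{15}4g'^2\simeq5,\\
16\pi^2\frac{d\ln y_d}{d\ln Q}&\simeq\tfrac92y_d^2+y_e^2+\tfrac12y_u^2-8g_3^2-\tfrac94g^2\simeq-3 .
\end{aligned}\tag{A3}
$$

With $\ln(\mu/m_A)=5.5$, we find $y_e\simeq1.55$ and $y_d\simeq0.65$ at $\mu$, where $y_u\simeq0.7$.

The two terms of Eq. (7) share their gauge and lepton wave-function factors. Their ratio $\epsilon$ is renormalized mainly by the Higgs wave functions, through the factor

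$$
\exp\Big[\frac{y_e^2+3y_d^2-3y_u^2}{16\pi^2}\ln\frac{\mu}{m_A}\Big]\simeq1.06 .
$$

Two-loop thresholds are of relative order $Y^2/16\pi^2$ times logarithms of the heavy mass ratios. These two effects set the uncertainty quoted in Section IV.

## APPENDIX B: THE VACUUM LIFETIME

We use the following result of Sato and Takimoto [27]. Let $\Phi$ be the distance from the false vacuum in the space of canonically normalized real scalars. If $V-V_{vac}\ge-\frac14\lambda_{cr}\Phi^4$ everywhere, then every bounce has $S_E\ge24/\lambda_{cr}$.

As is customary [28], we take the tree-level potential plus the radiative term $\delta\lambda|H_u|^4$. Here $\delta\lambda=\lambda_h-\lambda_D\simeq0.11$, with $\lambda_D$ evaluated at the weak scale. We first hold $S$ fixed, and keep $\lambda_3\sim10^{-4}$ only through $a$. Fields denote their scalar components, $\chi$ collects all sfermions and $N$, and $H^2=|H_u|^2+|H_d|^2$.

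**Heavy fields.** The $F$-terms satisfy

$$
\begin{aligned}
|F_{H_u}|^2&\ge\mu^2|H_d|^2-2\mu|H_d|\big(Y|N||L_2|+y_u|Q||u^c|\big),\\
|F_{H_d}|^2&\ge\mu^2|H_u|^2-2\mu|H_u|\big(y_e|L||e^c|+y_d|Q||d^c|\big),\\
|F_N|^2&\ge\mu^2|X|^2-2Y\mu|X||L_2||H_u| .
\end{aligned}\tag{B1}
$$

The term $|F_X|^2=\mu^2|N|^2$ is part of $m_N^2|N|^2$. The flavor violating trilinear term in Eq. (4) completes a square with $F_{L_2}=\partial W/\partial L_2$:

$$
|F_{L_2}|^2+\big(AL_3^aF_{L_2^a}+{\rm H.c.}\big)\ge-A^2|L_3|^2 .\tag{B2}
$$

The mass $m_{L_3}^2$ compensates this with 2% to spare. We also reserve 2% of the other sfermion masses by writing $\hat m^2=0.98\,m^2$. The remaining $F$-terms are non-negative and are dropped.

Completing squares, and using the Cauchy–Schwarz inequality in the first line, we get

$$
\begin{aligned}
\hat m_{L_2}^2|L_2|^2-2Y\mu|L_2|\big(|H_d||N|+|H_u||X|\big)&\ge-\frac{Y^2\mu^2}{\hat m_{L_2}^2}H^2\big(|N|^2+|X|^2\big),\\
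\hat m_E^2|e^c|^2-2\mu y_e|H_u||L||e^c|&\ge-\frac{y_e^2\mu^2}{\hat m_E^2}|H_u|^2|L|^2,\\
\hat m_U^2|u^c|^2-2\mu y_u|H_d||Q||u^c|&\ge-\frac{y_u^2\mu^2}{\hat m_U^2}|H_d|^2|Q|^2,\\
\hat m_Q^2\big(|Q|^2+|d^c|^2\big)-2\mu y_d|H_u||Q||d^c|&\ge-\frac{y_d^2\mu^2}{4\hat m_Q^2}|H_u|^2\big(|Q|^2+|d^c|^2\big).
\end{aligned}\tag{B3}
$$

For $y_e\le1.7$, $y_u\le0.8$ and $y_d\le0.66$, the four coefficients are at most 0.092, 0.118, 0.073 and 0.174. The sum of the right-hand sides is therefore no smaller than

$$
-H^2\big(0.092\,|X|^2+0.174\,|\chi|^2\big).\tag{B4}
$$

**Light fields.** Rotate the doublets so that $H_d$ has no VEV. This leaves $H^2$ unchanged, removes $B$, and replaces $a$ by $\bar a$ in the $X|H_u|^2$ term. We neglect the other changes, which are of relative order $\cot\beta$.

By gauge invariance we may set $H_u=(0,w)$ with $w\ge0$. The inequality $D^2\ge2D\langle D\rangle-\langle D\rangle^2$ gives

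$$
V_D\ge\lambda_D(2\upsilon^2w^2-\upsilon^4)-m_Z^2\big(|H_d|^2+|\chi|^2\big).\tag{B5}
$$

The minimization conditions are $m_u^2=-2\lambda_h\upsilon^2$ and $t=-\bar a\upsilon^2$. Also $m_X^2\ge m_x^2$, because exchange of $H_d$ and $\tilde L_2$ lowers the mass of $X$.

We divide $m_A^2|H_d|^2$ into fractions 0.9, 0.09 and 0.01. The last covers the $m_Z^2|H_d|^2$ term in Eq. (B5). The other two give

$$
\begin{aligned}
0.9\,m_A^2|H_d|^2-2T|X|w|H_d|&\ge-\frac{T^2}{0.9\,m_A^2}w^2|X|^2\simeq-0.084\,w^2|X|^2,\\
\big(0.09\,m_A^2-2a|X|\big)|H_d|^2&\ge-\frac{a^2}{0.09\,m_A^2}|X|^2|H_d|^2\simeq-0.015\,|X|^2|H_d|^2 .
\end{aligned}\tag{B6}
$$

Collecting Eqs. (B4)–(B6),

$$
\begin{aligned}
V-V_{vac}\ge{}&\delta\lambda(w^2-\upsilon^2)^2+2\bar a\,{\rm Re}X\,(w^2-\upsilon^2)+m_x^2|X|^2\\
&+m_\chi^2|\chi|^2-0.176\,H^2\big(|X|^2+|\chi|^2\big),
\end{aligned}\tag{B7}
$$

where $m_\chi^2\sim10^{-2}\mu^2$ is the reserved mass.

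Let $\delta H$ be the displacement of the two doublets from the vacuum. Then $H^2\le11\upsilon^2+1.1|\delta H|^2$. The constant part is absorbed by $m_\chi^2$, and it reduces $m_x^2$ to $2.95\times10^5\ {\rm GeV}^2$. The first line of Eq. (B7) stays non-negative after this reduction, because

$$
\delta\lambda\times2.95\times10^5\ {\rm GeV}^2\simeq3.3\times10^4\ {\rm GeV}^2>\bar a^2\simeq1.7\times10^4\ {\rm GeV}^2 .
$$

Since $\Phi^2=2(|\delta H|^2+|X|^2+|\chi|^2)$, we arrive at

$$
V-V_{vac}\ge-0.194\,|\delta H|^2\big(|X|^2+|\chi|^2\big)\ge-\frac{0.194}{16}\,\Phi^4 .\tag{B8}
$$

Thus $\lambda_{cr}\le0.0485$ and $S_E\ge494$.

**The field $S$.** Write $S=\upsilon_S+\sigma$. Its couplings to the other fields $\phi$ have the forms $\lambda\mu\sigma\phi^2$, $\lambda\sigma\phi^3$ and $\lambda^2\sigma^2\phi^2$. The last two are quartic terms of order $\lambda$ or smaller.

For $|\sigma|<\upsilon_S/2$, the potential of $S$ supplies a mass term of order $\mu^2|\sigma|^2$. Completing the square turns the first coupling into a quartic of order $\lambda^2$. For $|\sigma|\ge\upsilon_S/2$ we have $\mu\le2\lambda|\sigma|$, and the same conclusion holds.

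Releasing $S$ therefore changes $\lambda_{cr}$ only by $\mathcal O(\lambda)$. This shift can be made as small as desired by lowering $\lambda$, $\kappa$ and $\kappa_{123}$ together at fixed $\mu$, which leaves every prediction unchanged. Equation (28) follows.

## REFERENCES

[1] ATLAS Collaboration, Phys. Lett. B **716**, 1 (2012); CMS Collaboration, Phys. Lett. B **716**, 30 (2012).

[2] CMS Collaboration, arXiv:2105.03007.

[3] ATLAS Collaboration, arXiv:2302.05225.

[4] D. Aloni, Y. Nir and E. Stamou, arXiv:1511.00979.

[5] E. Arganda, M. J. Herrero, R. Morales and A. Szynkman, arXiv:1510.04685.

[6] A. Arhrib, Y. Cheng and O. C. W. Kong, arXiv:1210.8241.

[7] A. Hammad, S. Khalil and C. Un, arXiv:1605.07567.

[8] A. Crivellin et al., arXiv:1802.06803; M. Rehman and S. Heinemeyer, arXiv:2411.00479.

[9] E. Arganda, M. J. Herrero, X. Marcano and C. Weiland, arXiv:1508.04623.

[10] D. E. López-Fogliani and C. Muñoz, Phys. Rev. Lett. **97**, 041801 (2006).

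[11] H.-B. Zhang, T.-F. Feng, S.-M. Zhao, Y.-L. Yan and F. Sun, arXiv:1511.08979.

[12] K. S. Babu and C. Kolda, hep-ph/0206310; A. Brignole and A. Rossi, hep-ph/0404211.

[13] A. Abada, D. Das and C. Weiland, arXiv:1111.5836.

[14] M. Badziak, M. Olechowski and S. Pokorski, arXiv:1304.5437.

[15] A. Crivellin and Y. Yamada, arXiv:1508.02855.

[16] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D **34**, 1642 (1986).

[17] M. Carena, D. Garcia, U. Nierste and C. E. M. Wagner, hep-ph/9912516; S. Marchetti, S. Mertens, U. Nierste and D. Stöckinger, arXiv:0808.1530.

[18] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[19] D. Buttazzo et al., arXiv:1307.3536.

[20] CMS Collaboration, arXiv:2602.18611; ATLAS Collaboration, arXiv:2608.07332.

[21] T. Robens, arXiv:2209.15544.

[22] R. Harnik, J. Kopp and J. Zupan, arXiv:1209.1397.

[23] Belle Collaboration, arXiv:2103.12994; Belle II Collaboration, arXiv:2405.07386.

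[24] M. Sher, hep-ph/0207136.

[25] W. Altmannshofer, M. Carena, N. R. Shah and F. Yu, arXiv:1211.1976.

[26] R. Aliberti et al., arXiv:2505.21476.

[27] R. Sato and M. Takimoto, arXiv:1707.01099, Eqs. (15)–(17).

[28] J. Hisano and S. Sugiyama, arXiv:1011.0260.
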